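\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LP}{\textsf{LP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}

\title{The Approximation Threshold of the Partition Set Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Partition Set Cover problem, the elements of a weighted set system are divided into $r$ color classes, and a prescribed number of elements must be covered in each class. Inamdar and Varadarajan gave an $O(\beta+\log r)$ approximation, assuming that the Set Cover \LP{} can be rounded within a factor $\beta$ on every projection of the set system. We determine the optimal ratio under this hypothesis. We give a deterministic algorithm with ratio $(\sqrt\beta+\sqrt{\ln r}+o(1))^2$. For every $\beta\le(\ln r)^{O(1)}$, we show that $(\sqrt\beta+\sqrt{\ln r}-o(1))^2$ cannot be achieved unless \NP{} has quasi-polynomial time algorithms. In particular, $(1+o(1))(\beta+\ln r)$ is not attainable. Both bounds also hold with $r$ replaced by the largest number of classes that one set meets, and the lower bound then needs only $\textsf{P}\ne\NP$. For fixed $r$, we improve the best known ratio from $\frac{e}{e-1}(\beta+1)$ to $\beta+\ln\beta+O(1)$, both up to a factor $1+\eps$.
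\end{abstract}

\section{Introduction}

An instance of Set Cover consists of a set $X$ of $n$ elements and a collection $\R=\{S_1,\dots,S_m\}$ of subsets of $X$, with non-negative rational weights $w_i$. We look for a cover of $X$ of least weight. For $x\in\mathbb R^m_{\ge0}$ and $e\in X$, write $w(x)=\sum_i w_ix_i$ and $x(e)=\sum_{i:e\in S_i}x_i$. The standard relaxation is
\[
\text{(Set Cover \LP)}\qquad \text{minimize } w(x)\quad\text{subject to}\quad x(e)\ge1\ \ \forall e\in X,\qquad x\in[0,1]^m .
\]
It can be rounded within a factor $1+\ln n$, and a $(1-\eps)\ln n$ approximation is \NP-hard \cite{Feige,DS}. Many set systems behave better. If each element lies in at most $f$ sets (\emph{frequency} $f$), the loss is at most $f$. For points and disks in the plane it is a constant \cite{CGKS}.

These guarantees survive the deletion of elements. For $\beta\ge1$, we call a weighted set system \emph{$\beta$-roundable} if it comes with a polynomial time algorithm of the following kind. Given $Y\subseteq X$ and a feasible solution $x$ of the Set Cover \LP{} for the projection on $Y$, the algorithm returns a cover of $Y$ of weight at most $\beta\,w(x)$.

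\paragraph{Partition Set Cover Problem.}
Here $X$ is partitioned into \emph{color classes} $\C_1,\dots,\C_r$, with requirements $k_1,\dots,k_r$. A sub-collection of $\R$ is feasible if it covers at least $k_t$ elements of $\C_t$ for every $t$, and $\OPT$ is the least weight of a feasible sub-collection. The case $r=1$ is Partial Set Cover. An instance is \emph{$s$-sparse} if each set meets at most $s$ classes. Every instance is $r$-sparse.

Bera et al.\ \cite{BGKR} obtained an $O(\log r)$ approximation for the vertex cover version, and Hung and Kao \cite{HK} obtained $(f+1)(1+\frac12+\dots+\frac1r)$ for frequency $f$. The main theorem of Inamdar and Varadarajan \cite{IV} is a randomized $O(\beta+\log r)$ approximation for every $\beta$-roundable set system. Chekuri, Quanrud and Zhang \cite{CQZ} refined this to $O(\beta+\log s)$; see also the joint journal version \cite{CIQVZ}.

Explicit constants are known when there are few colors. For $r=1$, the ratio $2(\beta+1)$ of \cite{IVpartial} was lowered to $\frac e{e-1}(\beta+1)$ in \cite{CQZ}. Bajpai, Chekuri and Kulkarni \cite{BCK} recently matched the latter, up to a factor $1+\eps$, for every fixed $r$. The known lower bounds are about $\beta$ and about $\ln r$, each inherited from Set Cover. They do not say how the two difficulties combine.

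\subsection{Why the Two Terms Interact}\label{sec:intuition}

One might expect the answer to be $\beta+\ln r$. The following informal example suggests otherwise; Section~\ref{sec:hardness} turns it into a proof.

Consider a class that can be satisfied in two ways: by choosing any one set from a family $P$, or by covering \emph{all} elements of a large group $G$. A fractional solution may put mass $\mu$ on $P$ and cover each element of $G$ to the extent $1-\mu$. Sampling sets at $\lambda$ times their fractional values misses $P$ with probability about $e^{-\lambda\mu}$. So sampling takes care of $r$ such classes only if $\mu\ge(\ln r)/\lambda$. For the classes with smaller $\mu$ we must cover $G$, and this means scaling the fractional solution by $1/(1-\mu)$ before rounding it. If every value of $\mu$ occurs, the best total is
\begin{equation}\label{eq:tradeoff}
\min_{0<\mu<1}\ \Big(\frac{\ln r}{\mu}+\frac{\beta}{1-\mu}\Big)=\big(\sqrt\beta+\sqrt{\ln r}\big)^2 .
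\end{equation}

\subsection{Our Results and Techniques}

We show that \eqref{eq:tradeoff} is the approximation threshold. Theorem~\ref{thm:main} gives a deterministic algorithm for $\beta$-roundable, $s$-sparse instances with ratio
\[
\big(\sqrt\beta+\sqrt{\ln s}+o(1)\big)^2 ,
\]
where the $o(1)$ term tends to $0$ as $s\to\infty$, uniformly in $\beta$. Theorem~\ref{thm:hard} gives the matching lower bound $(\sqrt\beta+\sqrt{\ln s}-o(1))^2$ for $\ln\beta=o(\sqrt{\ln s})$, assuming $\textsf P\ne\NP$. It gives the same bound in terms of $r$ for $\beta\le(\ln r)^{O(1)}$, assuming that \NP{} has no quasi-polynomial time algorithms. Thus the optimal ratio is $(4+o(1))\ln r$ when $\beta=\ln r$. When $\beta$ is constant it is $\ln r+(2+o(1))\sqrt{\beta\ln r}$, so the second-order term is determined as well. For $\beta$ beyond these ranges, our ratio is $(1+o(1))\beta$, which is optimal up to the factor $1+o(1)$.

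The algorithm keeps the outline of \cite{BGKR,IV}. We add knapsack cover inequalities \cite{CFLP} to the \LP{} and give the \emph{heavy} elements to the rounding algorithm. The difference lies in the treatment of the light elements. Suppose each is covered to the extent at most $\theta$. We attach to each class a potential that falls linearly with its coverage and jumps to zero when its requirement is met. We show that, in the direction of the \LP{} solution, this potential decays at rate $1-\theta$. A greedy algorithm then finishes at cost about $(\ln s)/(1-\theta)$ times the \LP{} value. The greedy analysis is in the style of Wolsey \cite{Wolsey}. Greedy covering of light elements appears for $r=1$ in \cite{CQZ}, and our weighting of classes by their local \LP{} cost is modeled on the alteration arguments of \cite{CQ,CQZ}.

The lower bound uses Label Cover and partition systems, following \cite{LY,Feige,Trevisan}, and uses private elements as in \cite{BGKR}. It has two new ingredients. One is a family of either-or classes, as in Section~\ref{sec:intuition}, for all values of $\mu$ at once. The other is a family of auxiliary sets that makes every projection $\beta$-roundable without making the instance easy.

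\paragraph{Applications.}
The table lists some consequences. In the rows for constant $\beta$ and for facility location, the leading constant is optimal: the reductions in \cite{IV} preserve the cost of a Set Cover instance with $r$ elements, so a $(1-\eps)\ln r$ approximation is \NP-hard by \cite{DS}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Setting & Previous & This paper\\ \hline
$\beta$-roundable & $O(\beta+\log s)$ \cite{IV,CQZ} & $(\sqrt\beta+\sqrt{\ln s}+o(1))^2$\\ \hline
$\beta=O(1)$, e.g.\ disks & $O(\log r)$ \cite{IV} & $\ln r+O(\sqrt{\ln r})$\\ \hline
$\beta$-roundable, $r$ fixed & $(1+\eps)\frac e{e-1}(\beta+1)$ \cite{BCK} & $(1+\eps)(\beta+\ln\beta+O(1))$\\ \hline
Frequency $f$ & $O(f+\log s)$ \cite{IV,CQZ} & $f+\ln s+\ln\ln s+O(1)$\\ \hline
Facility location & $O(\log r)$ \cite{IV} & $\ln r+O(\sqrt{\ln r})$\\ \hline
\end{tabular}
\end{center}

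Our lower bound concerns the hypothesis of \cite{IV}, in which only elements are deleted. Particular families can be easier, as the row for frequency $f$ shows. Our algorithms apply to families that are also closed under deleting sets, as assumed in \cite{CQZ,BCK}, but we do not determine the threshold for such families. We also do not know whether the term $\ln\beta$ is needed for fixed $r$.

\paragraph{Organization.}
Section~\ref{sec:alg} contains the main algorithm. Section~\ref{sec:ext} treats fixed $r$, bounded frequency and facility location. Section~\ref{sec:hardness} proves the lower bound.

\section{Strengthened \LP{} and Greedy Rounding}\label{sec:alg}

For $H\subseteq X$, let $k_t(H)=\max\{0,k_t-|\C_t\cap H|\}$ and $\deg_t(S_i,H)=|(S_i\cap\C_t)\setminus H|$. The strengthened \LP{} minimizes $w(x)$ over $x\in[0,1]^m$ subject to
\begin{equation}\label{eq:kc}
\sum_i x_i\cdot\min\{\deg_t(S_i,H),\,k_t(H)\}\ \ge\ k_t(H)\qquad\text{for all $t$ and all $H\subseteq X$.}
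\end{equation}
A feasible collection covers at least $k_t(H)$ elements of $\C_t\setminus H$. Either one of its sets covers that many alone, or none of its terms in \eqref{eq:kc} is truncated. In both cases \eqref{eq:kc} holds, so the \LP{} is a relaxation.

Fix $0<\theta<1$. We call a pair $(x,H)$ \emph{$\theta$-good} if $x(e)\le\theta$ for every $e\notin H$, and $x$ satisfies \eqref{eq:kc} for this $H$ and every $t$. Sections~\ref{sec:progress} and~\ref{sec:greedy} prove the following lemma.

\begin{lemma}\label{lem:light}
Let $(x,H)$ be $\theta$-good for an $s$-sparse instance, and let $M=\max\{2,1/\theta\}$. In polynomial time we can find a collection that covers at least $k_t(H)$ elements of $\C_t\setminus H$ for every $t$, and has weight at most
\[
\frac{1+\ln(Ms)}{1-\theta}\cdot w(x).
\]
\end{lemma}

Our main algorithmic result follows by choosing $\theta$.

\begin{theorem}\label{thm:main}
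Let $\ell=1+\ln s$. Partition Set Cover on $\beta$-roundable, $s$-sparse instances has a polynomial time algorithm with approximation ratio
\[
\Big(\sqrt\beta+\sqrt\ell+\frac{\ln(1+\sqrt\ell)}{2\sqrt\ell}\Big)^2 .
\]
The algorithm calls the rounding algorithm once and is otherwise deterministic.
\end{theorem}

\begin{proof}
Let $H(x)=\{e\in X: x(e)\ge\theta\}$ be the set of heavy elements. Section~\ref{sec:ellipsoid} shows how to find $x$ such that $w(x)\le\OPT$ and $(x,H(x))$ is $\theta$-good. The vector with entries $\min\{1,x_i/\theta\}$ fractionally covers $H(x)$, so the rounding algorithm covers $H(x)$ with weight at most $\beta w(x)/\theta$. Adding the collection from Lemma~\ref{lem:light} gives a feasible solution, with ratio at most
\[
\frac\beta\theta+\frac{\ell+\ln M}{1-\theta}.
\]
Put $z=\sqrt\beta+\sqrt\ell$ and $\theta=\sqrt\beta/z$. Since $\beta,\ell\ge1$, we have $M\le1+\sqrt\ell$. The ratio is therefore at most
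\[
z\Big(z+\frac{\ln(1+\sqrt\ell)}{\sqrt\ell}\Big)<\Big(z+\frac{\ln(1+\sqrt\ell)}{2\sqrt\ell}\Big)^2 .
\]
The slack in this inequality lets us replace $\theta$ by a nearby rational.
\end{proof}

The proof does not use that the classes are disjoint. It also applies, with cardinalities replaced by weighted sums, when each class gives its elements arbitrary non-negative values. This is the setting of \cite{CQZ,BCK}. The same remarks hold for Theorems~\ref{thm:fixed} and~\ref{thm:freq}.

\subsection{Analyzing the Progress of One Class}\label{sec:progress}

Fix a $\theta$-good pair $(x,H)$, and discard the classes with $k_t(H)=0$. For $\A\subseteq\R$, write $\A+S_i$ for $\A\cup\{S_i\}$, and define
\[
u_t(\A)=\frac{|(\C_t\setminus H)\cap\bigcup\A|}{k_t(H)},\qquad a_{t,i}(\A)=\min\{1,\ u_t(\A+S_i)-u_t(\A)\}.
\]
Class $t$ is \emph{open} if $u_t(\A)<1$. We omit the argument $\A$ when it is clear.

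\begin{claim}\label{cl:progress}
For every $\A$ and $t$, we have $\sum_i x_i\,a_{t,i}\ge1-\theta u_t$.
\end{claim}

\begin{proof}
Let $k=k_t(H)$ and $Z=(\C_t\setminus H)\cap\bigcup\A$. For each $i$,
\[
\min\{\deg_t(S_i,H),k\}\le k\,a_{t,i}+|S_i\cap Z| .
\]
Multiply by $x_i$ and sum over $i$. The left side is at least $k$ by \eqref{eq:kc}. On the right side, $\sum_i x_i|S_i\cap Z|=\sum_{e\in Z}x(e)\le\theta|Z|=\theta ku_t$.
\end{proof}

An \emph{$M$-potential} is a non-increasing function $\varphi$ on $[0,\infty)$ with $\varphi(u)\in[1,M]$ for $u<1$ and $\varphi(u)=0$ for $u\ge1$. Let $\delta_{t,i}=\varphi(u_t(\A))-\varphi(u_t(\A+S_i))\ge0$. We say that $\varphi$ \emph{decays at rate $\kappa$} at $\A$ if
\begin{equation}\label{eq:decay}
\sum_i x_i\,\delta_{t,i}\ \ge\ \kappa\,\varphi(u_t)\qquad\text{for every open class }t .
\end{equation}

\begin{claim}\label{cl:decay}
Let $M=\max\{2,1/\theta\}$. The $M$-potential with $\varphi(u)=M-(M-1)u$ for $u<1$ decays at rate $1-\theta$ at every $\A$.
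\end{claim}

\begin{proof}
Fix an open class $t$ and write $u=u_t$. If the class is still open after adding $S_i$, then $\delta_{t,i}=(M-1)a_{t,i}$. Otherwise $\delta_{t,i}=\varphi(u)\ge\varphi(u)a_{t,i}$. By Claim~\ref{cl:progress},
\[
\sum_i x_i\delta_{t,i}\ge(1-\theta u)\min\{M-1,\varphi(u)\}.
\]
Clearly $(1-\theta u)\varphi(u)\ge(1-\theta)\varphi(u)$. It remains to check that
\[
(1-\theta u)(M-1)\ge(1-\theta)\big(M-(M-1)u\big)\qquad\text{for }0\le u\le1 .
\]
Both sides are linear in $u$. At $u=0$ the inequality says $\theta M\ge1$, and at $u=1$ it says $M\ge2$.
\end{proof}

\subsection{Analyzing the Greedy Algorithm}\label{sec:greedy}

Lemma~\ref{lem:light} follows from Claim~\ref{cl:decay} and the case $\A_0=\emptyset$ of the next lemma.

\begin{lemma}\label{lem:greedy}
Suppose that an efficiently computable $M$-potential decays at rate $\kappa>0$ at every $\A\supseteq\A_0$. Then in polynomial time we can extend $\A_0$ to a collection with no open class, adding weight at most $(1+\ln(Ms))\,w(x)/\kappa$.
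\end{lemma}

\begin{proof}
First add all sets of weight zero. Let
\[
c_t=\sum_{i:\,S_i\cap\C_t\ne\emptyset}w_ix_i,\qquad \Psi(\A)=\sum_t c_t\,\varphi(u_t(\A)),\qquad \delta_i=\Psi(\A)-\Psi(\A+S_i)=\sum_t c_t\delta_{t,i}.
\]
By sparsity, $\sum_tc_t\le s\,w(x)$, so $\Psi\le Ms\,w(x)$. While some class is open, we add a set of positive weight that maximizes $\delta_i/w_i$. We bound this maximum from below in two ways.

Take an open class $t$. By \eqref{eq:decay}, $\sum_ix_i\delta_{t,i}\ge\kappa$. Only sets that have positive weight and meet $\C_t$ contribute to this sum. Hence $c_t>0$, and some set has $\delta_{t,i}/w_i\ge\kappa/c_t$. For this set, $\delta_i/w_i\ge\kappa$.

Next, multiply \eqref{eq:decay} by $c_t$ and sum over the open classes. This gives $\sum_ix_i\delta_i\ge\kappa\Psi$, so some set has $\delta_i/w_i\ge\kappa\Psi/w(x)$.

The chosen set therefore has $\delta_i>0$ and
\[
w_i\ \le\ \frac{\delta_i}\kappa\min\Big\{1,\frac{w(x)}\Psi\Big\}\ \le\ \frac1\kappa\int_{\Psi-\delta_i}^{\Psi}\min\Big\{1,\frac{w(x)}y\Big\}\,dy .
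\]
No set is chosen twice, so there are at most $m$ steps. The intervals of integration in different steps do not overlap, and they lie in $[0,Ms\,w(x)]$. The integral over this whole range is $(1+\ln(Ms))\,w(x)$.
\end{proof}

\subsection{Solving the \LP}\label{sec:ellipsoid}

As in \cite{CFLP,IV}, we enforce only the constraints that the rounding uses. Scale the weights to integers. For an integer $B$, run the Ellipsoid algorithm \cite{GLS} on the strengthened \LP{} with the extra constraint $w(x)\le B$. At a query point $x$, check the bounds on $x$, the extra constraint, and the $r$ constraints \eqref{eq:kc} for $H=H(x)$. If one of them fails, return it as a separating hyperplane. If all hold, stop; then $(x,H(x))$ is $\theta$-good and $w(x)\le B$.

If the run never stops in this way, it certifies in polynomial time that the polytope is empty, and so $B<\OPT$. Binary search finds a value $B$ for which the run succeeds while the run for $B-1$ fails. Then $w(x)\le B\le\OPT$. The argument works for any efficiently computable rule $x\mapsto H(x)$ such that $x(e)\le\theta$ outside $H(x)$.

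\section{Few Colors, Bounded Frequency and Facility Location}\label{sec:ext}

\subsection{A Fixed Number of Colors}

Let $\rho=\rho(\beta)>1$ be the solution of $\rho-\ln\rho=\beta+1$. Then $\rho>3$ and $\rho=\beta+\ln\beta+O(1)$. Differentiating shows that $\rho$ is the minimum of
\[
\frac{\beta+\ln\frac1{1-\theta}}{\theta}\qquad(0<\theta<1),
\]
attained only at $\theta=1-1/\rho$. The value at $\theta=1-1/e$ is $\frac e{e-1}(\beta+1)$. So $\rho$ is strictly smaller than the ratio of \cite{CQZ,BCK} for every $\beta\ge1$. The two preprocessing steps below follow \cite{BCK}; we then use a steeper potential in place of randomized rounding.

\begin{theorem}\label{thm:fixed}
For fixed $r$ and $0<\eps\le1$, Partition Set Cover on $\beta$-roundable instances has a polynomial time $(1+2\eps)\rho(\beta)$ approximation. It is deterministic if the rounding algorithm is.
\end{theorem}

\begin{proof}
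Set $\theta=1-1/\rho$, $b=(1+\ln r)/\eps$, $\gamma=\eps/(b\rho)$ and $q=\lceil4rb/\eps\rceil$. (The final estimate has slack, so nearby rational parameters can be used.) We try all solutions with at most $q$ sets. Otherwise we guess the collection $\G$ of the $q$ heaviest sets of an optimal solution. Let $W\le w(\G)/q$ be the least weight in $\G$.

Take $\G$, delete the elements that it covers, and reduce the requirements accordingly. Add the constraints $x_i=0$ for all $i$ with $w_i>W$. Section~\ref{sec:ellipsoid} gives a $\theta$-good pair $(x,H(x))$ with $w(x)\le\OPT-w(\G)$. Cover $H(x)$ with weight at most $\beta w(x)/\theta$.

Start with $\A_0=\emptyset$. While there are an open class $t$ and a set $S_i$ with $x_i>0$ and $a_{t,i}\ge\gamma$, add $S_i$ to $\A_0$. Each class causes at most $\lceil1/\gamma\rceil\le2/\gamma$ additions, so
\[
w(\A_0)\le 2rW/\gamma\le\rho\,w(\G)/2\le(\rho-1)\,w(\G).
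\]
The quantities $a_{t,i}$ do not increase as sets are added. So at every $\A\supseteq\A_0$, we have $a_{t,i}<\gamma$ whenever $t$ is open and $x_i>0$.

Let $\varphi(u)=\big(\frac{1-\theta u}{1-\theta}\big)^{b/\theta}$ for $u<1$. This is an $M$-potential with $M=\rho^{b/\theta}$. For $t$ open and $x_i>0$, put $z=b\,a_{t,i}/(1-\theta u_t)\le b\gamma\rho=\eps$. Adding $S_i$ multiplies $\varphi(u_t)$ either by $0$ or by $(1-\theta z/b)^{b/\theta}\le e^{-z}$. Hence
\[
\delta_{t,i}\ge(1-e^{-z})\,\varphi(u_t)\ge\frac{z}{1+\eps}\,\varphi(u_t).
\]
By Claim~\ref{cl:progress}, $\varphi$ decays at rate $b/(1+\eps)$. Lemma~\ref{lem:greedy}, with $s=r$, completes the solution with weight at most $(1+\eps)(\eps+\frac{\ln\rho}\theta)\,w(x)$. Since $(\beta+\ln\rho)/\theta=\rho$, the total weight is at most
\[
\rho\,w(\G)+(1+\eps)(\rho+\eps)\,w(x)\le(1+2\eps)\rho\cdot\OPT.\qedhere
\]
\end{proof}

\subsection{Bounded Frequency}

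With bounded frequency, the heavy and the light elements can be charged to different sets, and the cross term disappears.

\begin{theorem}\label{thm:freq}
Let $\ell=1+\ln s$. Partition Set Cover on $s$-sparse instances of frequency $f$ has a deterministic polynomial time $(f+\ell+\ln(2+2\ell))$ approximation.
\end{theorem}

\begin{proof}
Let $\Lambda=\ell+\ln(2+2\ell)$ and $\theta=f/(f+\Lambda)$. Call $S_i$ \emph{large} if $x_i\ge\theta/f$, and let $H(x)$ be the union of the large sets. Then $x(e)\le\theta$ outside $H(x)$, so Section~\ref{sec:ellipsoid} applies.

Let $x'$ be $x$ with its large coordinates set to zero. Large sets contribute nothing to \eqref{eq:kc} for $H(x)$, so $(x',H(x))$ is $\theta$-good. We take all large sets, which have weight at most $(f+\Lambda)(w(x)-w(x'))$, and apply Lemma~\ref{lem:light} to $x'$. Here $M\le1+\Lambda\le2+2\ell$, so $1+\ln(Ms)\le\Lambda$. The lemma thus adds weight at most $\Lambda w(x')/(1-\theta)=(f+\Lambda)w(x')$.
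\end{proof}

For $f=1$ and elements with values, this matches the bound of Chekuri and Quanrud \cite{CQ} for covering integer programs with $0/1$ variables.

\subsection{Facility Location with Multiple Outliers}

In this problem \cite{IV}, facilities $i$ with opening costs $f_i$ and clients $j$ lie in a metric space with distance $d$. The clients are partitioned into classes $\C_1,\dots,\C_r$, and at least $k_t$ clients of $\C_t$ must be connected to open facilities. The objective is the sum of the opening and connection costs.

\begin{theorem}
Facility Location with Multiple Outliers has a deterministic polynomial time $\ln r+O(\sqrt{\ln r})$ approximation.
\end{theorem}

\begin{proof}
We use the relaxation of \cite{IV}. It has variables $0\le y_{ij}\le x_i\le1$, objective $\sum_i f_ix_i+\sum_{i,j}d(i,j)y_{ij}$, and the constraints
\begin{equation}\label{eq:fl}
\sum_i\min\Big\{k_t(H)\,x_i,\ \sum_{j\in\C_t\setminus H}y_{ij}\Big\}\ge k_t(H).
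\end{equation}
A violated constraint gives a violated linear inequality, by selecting the smaller term for each $i$. As in Section~\ref{sec:ellipsoid}, we find a solution of cost at most $\OPT$ that satisfies \eqref{eq:fl} for $H=\{j:\sum_iy_{ij}\ge\theta\}$. The algorithm of Jain and Vazirani \cite{JV} has cost at most three times the value of the standard facility location \LP. It therefore connects $H$ at cost at most $3\,\OPT/\theta$.

For each facility $i$ with $x_i>0$, take a circle of circumference $x_i$. Separately for each $t$, lay arcs of lengths $y_{ij}$, $j\in\C_t\setminus H$, end to end around this circle. The endpoints of all these arcs cut the circle into polynomially many pieces. Each piece defines a set $S$, consisting of the clients whose arcs contain it. Give $S$ the weight $f_i+\sum_{j\in S}d(i,j)$ and a fractional value equal to the length of the piece.

This fractional solution has weight at most $\OPT$, and it covers each $j\notin H$ to the extent $\sum_iy_{ij}<\theta$. On the circle of $i$, the number $|S\cap\C_t|$ is always the floor or the ceiling of its average, which is $\sum_{j\in\C_t\setminus H}y_{ij}/x_i$. The function $\min\{k_t(H),\cdot\}$ is linear between consecutive integers, so \eqref{eq:fl} becomes \eqref{eq:kc}. Now Lemma~\ref{lem:light} applies, and the chosen sets can be realized by opening and connecting at no greater cost. The calculation in Theorem~\ref{thm:main}, with $\beta=3$ and $s=r$, finishes the proof.
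\end{proof}

\section{Hardness Results}\label{sec:hardness}

Both lower bounds come from one reduction.

\begin{lemma}\label{lem:reduction}
There is an absolute constant $c_1$ with the following property. Let $\beta\ge1$ be rational, let $K\ge1$ be an integer, and put $\tau=(\sqrt\beta+\sqrt K)^2$. A 3SAT formula of size $N$ can be transformed, in time $N^{O(\log(\beta+K))}\,2^{(\beta+K)^{O(1)}}$, into a Partition Set Cover instance and a number $B>0$ such that:
\begin{enumerate}
\item The instance is $\beta$-roundable, by a single deterministic algorithm that serves for all the instances produced.
\item Each set meets at most $e^K(\beta+K)^{c_1}$ classes, and there are at most $e^KN^{O(\log(\beta+K))}$ classes.
\item If the formula is satisfiable, then $\OPT\le B$. Otherwise $\OPT>(\tau-1)B$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c$ for which the following hold.
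\begin{enumerate}
\item[(a)] Fix a rational $\beta\ge1$ and an integer $s\geq 3$ with $\ln s-c\ln(\beta+\ln s)\ge1$. On $\beta$-roundable, $s$-sparse instances, it is \NP-hard to approximate Partition Set Cover within
\[
\Big(\sqrt\beta+\sqrt{\ln s-c\ln(\beta+\ln s)}\Big)^2-1 .
\]
\item[(b)] Let $\beta=\beta(r)$ be an efficiently computable rational function value with $1\le\beta(r)\le(\ln r)^{O(1)}$. Unless $\NP\subseteq\textsf{DTIME}(2^{(\log N)^{O(1)}})$, no polynomial time algorithm for $\beta$-roundable instances with $r$ classes achieves, for all large $r$, the ratio
\[
\Big(\sqrt\beta+\sqrt{\ln r-(\ln r)^{1/4}}\Big)^2-1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take $c=c_1+2$ and $K=\lceil\ln s-c\ln(\beta+\ln s)\rceil$. Then $K\le\ln s$ and $e^K(\beta+K)^{c_1}\le s$. The reduction runs in polynomial time because $\beta$ and $K$ are constants.

For (b), take $r=2^{\lceil\log_2N\rceil^5}$ and $K=\lceil\ln r-(\ln r)^{1/4}\rceil$. The reduction runs in quasi-polynomial time. The logarithm of the number of classes is at most $K+O((\ln r)^{1/5}\log\log r)$, which is less than $\ln r$ for large $N$. To reach exactly $r$ classes, add one-element classes that are covered by a new set of weight zero.
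\end{proof}

We have $z^2-1\ge(z-1/z)^2$ for $z\ge1$. So the bound in (b) is $(\sqrt\beta+\sqrt{\ln r}-o(1))^2$, and the bound in (a) is $(\sqrt\beta+\sqrt{\ln s}-o(1))^2$ whenever $\ln\beta=o(\sqrt{\ln s})$.

In the remaining range, $\beta$ is much larger than $\ln s$, and Theorem~\ref{thm:main} gives $(1+o(1))\beta$. This is asymptotically optimal even for one class. Indeed, Set Cover with fixed frequency $f=\lfloor\beta\rfloor\ge3$ is $\beta$-roundable, and is \NP-hard to approximate within $f-1-\eps$ \cite{DGKR}.

The rest of this section proves Lemma~\ref{lem:reduction}. We start from the regular form of Label Cover given by the PCP theorem and parallel repetition \cite{ALMSS,Raz}; see \cite[Section 2]{Feige}.

\begin{fact}\label{fact:lc}
There is a constant $c_0>0$ such that, for every integer $h\ge1$, a 3SAT formula of size $N$ can be transformed in time $N^{O(h)}$ into the following. We get a bipartite graph $(U,V,E)$, with degree $D=3^h$ on $U$ and degree $d=5^h$ on $V$. We also get label sets $\Sigma$ and $\Gamma$, of sizes $7^h$ and $L=2^h$, and a surjection $\pi_{uv}:\Sigma\to\Gamma$ for each edge $uv$. Labels $\sigma_u\in\Sigma$ and $a_v\in\Gamma$ satisfy the edge $uv$ if $\pi_{uv}(\sigma_u)=a_v$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies at most a $2^{-c_0h}$ fraction of them.
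\end{fact}

Set $\eta=1/\lceil5\tau\rceil$, so that $\eta\le1/(2K)$. Let $h$ be the least integer with $2^{-c_0h}\le\eta^4/(4\tau)$. Then $h=O(\log(\beta+K))$, and each of $D,d,L,|\Sigma|,1/\eta$ is at most $(\beta+K)^{O(1)}$.

\subsection{A Family of Patterns}

Call the members of $\Omega=[d]\times\Gamma$ \emph{items}. A \emph{pattern} is a partial function $p$ from $\Gamma$ to $[d]$, with domain $\Gamma_p$. We identify it with the set of items $\{(p(a),a):a\in\Gamma_p\}$. For $T\subseteq\Omega$, let $n_a(T)=|\{i:(i,a)\in T\}|$. We say that $T$ is \emph{spread} if $n_a(T)\le\eta d$ for all $a\in\Gamma$. Put $\mu_T=\min\{1,Kd/|T|\}$, with $\mu_\emptyset=1$. For a vector $z$ and a set $J$ of coordinates, $z(J)$ denotes the sum of those coordinates.

\begin{claim}\label{cl:patterns}
In time $2^{(dL/\eta)^{O(1)}}$ we can construct a family $\Pat$ of at most $e^K(dL/\eta)^{O(1)}$ patterns with the following property. For every spread $T$ and every $z\in\mathbb R^\Gamma_{\ge0}$, some $p\in\Pat$ satisfies
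\[
p\cap T=\emptyset\qquad\text{and}\qquad z(\Gamma\setminus\Gamma_p)\le(1-\eta)^{-3}(1-\mu_T)\,z(\Gamma).
\]
\end{claim}

\begin{proof}
It suffices to treat $z(\Gamma)=1$. Round each entry of $z$ up to a multiple of $\eta/L$, obtaining $\bar z$ with $\bar z(\Gamma)\le1+\eta$. Call such a pair $(T,\bar z)$ a \emph{test}. There are at most $2^{dL}(L/\eta+1)^L$ tests. A pattern $p$ \emph{passes} the test if $p\cap T=\emptyset$ and $\bar z(\Gamma\setminus\Gamma_p)\le(1-\eta)^{-3}(1-\mu_T)$. We need every test to be passed by some pattern in $\Pat$.

Draw a random pattern as follows. Choose $j\in\{0,\dots,dL\}$ uniformly, and let $\mu=\min\{1,Kd/j\}$, with $\mu=1$ if $j=0$. Put each label in $\Gamma_p$ independently with probability $\mu$, and give it a uniformly random value in $[d]$.

Fix a test and condition on $j=|T|$, so that $\mu=\mu_T$. Since $1-\xi\ge e^{-\xi/(1-\eta)}$ for $0\le\xi\le\eta$,
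\[
\Pr[p\cap T=\emptyset]=\prod_{a\in\Gamma}\Big(1-\frac{\mu\,n_a(T)}d\Big)\ge e^{-K/(1-\eta)}\ge e^{-K-1}.
\]
Condition on this event as well. A label $a$ now lies outside $\Gamma_p$ with probability
\[
\frac{1-\mu}{1-\mu\,n_a(T)/d}\le\frac{1-\mu}{1-\eta}.
\]
So the conditional expectation of $\bar z(\Gamma\setminus\Gamma_p)$ is at most $(1-\eta)^{-2}(1-\mu)$. By Markov's inequality, $p$ passes with conditional probability at least $\eta$.

Thus each test is passed with probability at least $\delta=\eta e^{-K-1}/(dL+1)$. For any set of tests, one of the $(d+1)^L$ patterns therefore passes a $\delta$ fraction of them. We repeatedly add such a pattern, found by exhaustive search, and remove the tests that it passes. No test remains after $O(dL\log(L/\eta)/\delta)$ rounds.
\end{proof}

\subsection{The Instance}

\paragraph{Base sets.}
For each $u\in U$ and $\sigma\in\Sigma$ there is a \emph{base set} $S_{u,\sigma}$ of weight $D$. Number the neighbors of each $v\in V$ from $1$ to $d$. If $u$ is the $i$-th neighbor of $v$, we say that $S_{u,\sigma}$ \emph{represents} the item $(i,\pi_{uv}(\sigma))$ at $v$.

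\paragraph{Color classes.}
For each $v\in V$ and $p\in\Pat$ there is a class $\C_{v,p}$ with requirement $k_p=d^{\,L-|\Gamma_p|}$. It has elements of two kinds.
\begin{itemize}
\item For each base set that represents an item of $p$ at $v$, there are $k_p$ \emph{private} elements. They lie in that set only.
\item For each of the $k_p$ patterns $g$ with domain $\Gamma\setminus\Gamma_p$, there is a \emph{shared} element $e(v,p,g)$. It lies in every base set that represents an item of $g$ at $v$. If $\Gamma_p=\Gamma$, we create no shared element.
\end{itemize}
So $\C_{v,p}$ is satisfied exactly when a chosen base set represents an item of $p$ at $v$, or when $\Gamma_p\ne\Gamma$ and all its shared elements are covered. Since the maps $\pi_{uv}$ are onto, choosing all base sets is feasible.

\paragraph{Auxiliary sets.}
Let $\Y$ consist of the vectors in $[0,1]^\Omega$ whose entries have a common denominator of at most $(dL)!$. Then $|\Y|\le2^{(dL)^{O(1)}}$. For each $v\in V$ and $y\in\Y$ there is an \emph{auxiliary set} of weight $\beta\,y(\Omega)$, namely
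\[
Q_{v,y}=\{e(v,p,g):y(g)\ge1\}.
\]
Auxiliary sets contain no private elements.

\medskip
Let $B=|E|=D|U|=d|V|$. Each set meets at most $D|\Pat|$ classes, and there are $|V||\Pat|$ classes. This gives the second property in Lemma~\ref{lem:reduction}. The running time follows from Fact~\ref{fact:lc} and Claim~\ref{cl:patterns}. We now prove the first property.

\begin{claim}
The instance is $\beta$-roundable.
\end{claim}

\begin{proof}
Let $x$ be a feasible Set Cover \LP{} solution for the projection on $Y$. Let $F$ be the collection of base sets with value $1$ in $x$. A private element lies in just one set, so $F$ covers all private elements of $Y$.

For each $v$, define $y^v\in\mathbb R^\Omega_{\ge0}$ as follows. Start from $\sum_{y\in\Y}x_{Q_{v,y}}\cdot y$. Then, for each base set $S\notin F$ that represents an item at $v$, add $x_S$ to the coordinate of that item. A base set has weight $D$ and represents items at $D$ vertices. Since also $\beta\ge1$,
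\[
\sum_v y^v(\Omega)\le w(x)-w(F).
\]

Let $e(v,p,g)\in Y$ be an element that $F$ does not cover. Every set $S$ containing it contributes at least $x_S$ to $y^v(g)$, so $y^v(g)\ge1$. Consider the linear program that minimizes $y(\Omega)$ over $y\in[0,1]^\Omega$, subject to $y(g)\ge1$ for all such elements at $v$. Truncating the entries of $y^v$ at $1$ shows that its value is at most $y^v(\Omega)$.

Compute an optimal vertex $y^*$. The constraint matrix has entries $0$ and $1$, so $y^*\in\Y$ by Cramer's rule. The set $Q_{v,y^*}$ covers all these elements and has weight at most $\beta\,y^v(\Omega)$. Taking $F$ and one such set for each $v$ covers $Y$ with weight at most $w(F)+\beta(w(x)-w(F))\le\beta w(x)$.
\end{proof}

\subsection{Analyzing the Gap}

Suppose first that a labeling satisfies all edges. Choose the sets $S_{u,\sigma_u}$, whose total weight is $B$. At each $v$ they represent the items $(i,a_v)$ for all $i\in[d]$. If $a_v\in\Gamma_p$, one of these items belongs to $p$. Otherwise, every pattern $g$ with domain $\Gamma\setminus\Gamma_p$ contains one of them. So all classes are satisfied and $\OPT\le B$.

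Now suppose that the formula is unsatisfiable, and fix an optimal solution. We may assume that its weight is at most $\tau B$, as otherwise we are done. Let $T_v$ be the set of items represented at $v$ by the chosen base sets. Let $y_v$ be the sum of the vectors $y$ over the chosen auxiliary sets $Q_{v,y}$. Then
\begin{equation}\label{eq:split}
\OPT\ \ge\ \sum_{v\in V}\big(|T_v|+\beta\,y_v(\Omega)\big).
\end{equation}

\begin{claim}\label{cl:spread}
The set $T_v$ is spread for at least $(1-\eta)|V|$ vertices $v$.
\end{claim}

\begin{proof}
Suppose not. Let $\Sigma_u$ be the set of labels $\sigma$ for which $S_{u,\sigma}$ is chosen. If $T_v$ is not spread, give $v$ a label $a_v$ with $n_{a_v}(T_v)>\eta d$. Label the other vertices of $V$ arbitrarily. Then more than $\eta^2|E|$ edges $uv$ have $a_v\in\pi_{uv}(\Sigma_u)$.

We have $\sum_{uv\in E}|\Sigma_u|=D\sum_u|\Sigma_u|\le\tau|E|$. So at most $\eta^2|E|/2$ edges have $|\Sigma_u|>2\tau/\eta^2$. Give each $u$ a uniformly random label from $\Sigma_u$, or any label if $\Sigma_u$ is empty. The expected fraction of satisfied edges exceeds $\frac{\eta^2}2\cdot\frac{\eta^2}{2\tau}\ge2^{-c_0h}$, which contradicts Fact~\ref{fact:lc}.
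\end{proof}

\begin{claim}\label{cl:local}
If $T_v$ is spread, then $|T_v|+\beta\,y_v(\Omega)\ge(1-\eta)^4\,\tau d$.
\end{claim}

\begin{proof}
Write $T=T_v$, $y=y_v$ and $\mu=\mu_T$. For $a\in\Gamma$, let $z_a=\min\{y_{(i,a)}:(i,a)\notin T\}$. This minimum ranges over at least $(1-\eta)d$ items, so
\[
y(\Omega)\ge(1-\eta)\,d\,z(\Gamma).
\]
Take the pattern $p$ that Claim~\ref{cl:patterns} provides for $T$ and $z$. Since $p\cap T=\emptyset$, no private element of $\C_{v,p}$ is covered. Hence $\Gamma_p\ne\Gamma$, and all shared elements of this class are covered.

Let $g$ be the pattern on $\Gamma\setminus\Gamma_p$ that selects, for each label $a$, an item outside $T$ attaining $z_a$. No chosen base set contains $e(v,p,g)$, so a chosen auxiliary set does. Therefore
\[
1\le y(g)=z(\Gamma\setminus\Gamma_p)\le(1-\eta)^{-3}(1-\mu)\,z(\Gamma).
\]
In particular $\mu<1$, which means that $|T|=Kd/\mu$. Combining these bounds gives
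\[
|T|+\beta\,y(\Omega)\ \ge\ (1-\eta)^4\,d\,\Big(\frac K\mu+\frac\beta{1-\mu}\Big)\ \ge\ (1-\eta)^4\,d\,\big(\sqrt K+\sqrt\beta\big)^2,
\]
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

By \eqref{eq:split} and Claims~\ref{cl:spread} and~\ref{cl:local},
\[
\OPT\ge(1-\eta)^5\tau B>(1-5\eta)\tau B\ge(\tau-1)B .
\]
This completes the proof of Lemma~\ref{lem:reduction}.

\end{document}
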